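\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,fullpage,microtype,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Schur}{\mathbb{S}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Vanishing and Thresholds in Diagonal Supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By diagonal supersymmetry, one family of coefficients $c_{\lambda\mu}$ governs all bosonic-fermionic coinvariant rings $R_n^{(k,j)}$ of the symmetric group.
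We prove that $c_{\lambda\mu}=0$ unless $|\lambda|\leq Cn(\sqrt{\lambda_1}+\log n)$, and we give matching constructions.
For every $(k,j)$, this locates within an absolute constant factor the value of $n$ at which $R_n^{(k,j)}$ stops displaying all nonzero coefficients.
In particular, the least number $k+j$ of sets of variables which displays them all has order $n^{2/3}$.
We also prove a conjecture of Lentfer (2025) on incomparable pairs $(k,j)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $R_n^{(k,j)}$ be the quotient of the polynomial ring in $k$ sets of $n$ commuting variables and $j$ sets of $n$ anticommuting variables by the ideal generated by the diagonal $\mathfrak{S}_n$-invariants of positive degree.
The study of these rings goes back to Haiman's work on $R_n^{(2,0)}$ \cite{Haiman1994,Haiman2002}.
F.~Bergeron showed that the characters of $R_n^{(k,0)}$ stabilize as $k$ grows \cite{Bergeron2013}, and conjectured that the stable character also controls anticommuting variables \cite{Bergeron2020}.
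Lentfer proved this ``diagonal supersymmetry'' for all finite groups \cite[Theorem 1.2]{Lentfer}.
For $\mathfrak{S}_n$, it gives nonnegative integers $c_{\lambda\mu}$, independent of $(k,j)$, such that
\begin{equation}\label{eq:DSS}
\Frob(R_n^{(k,j)};\mathbf{q};\mathbf{u})=\sum_{\lambda\in P(k,j,n)}\sum_{\mu\vdash n}c_{\lambda\mu}\,s_\lambda(\mathbf{q}/\mathbf{u})\,s_\mu(\mathbf{z}).
\end{equation}
Here $s_\lambda(\mathbf{q}/\mathbf{u})$ is a super Schur function, and $P(k,j,n)$ consists of the partitions with $\ell(\lambda)\leq n$ and $\lambda_{k+1}\leq j$.

Equation~\eqref{eq:DSS} does not say which partitions really occur. Define the \textit{support} by
\[
\Supp(n)=\{\lambda : c_{\lambda\mu}\neq 0\text{ for some }\mu\vdash n\}.
\]
Call $c_{\lambda\mu}$ \textit{visible at $(k,j)$} if $\lambda_{k+1}\leq j$. These are the coefficients which can be read off from equation~\eqref{eq:DSS}, and which are said in \cite{Lentfer} to be determined by it.
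Call $(k,j)$ \textit{complete for $n$} if every nonzero $c_{\lambda\mu}$ with $\mu\vdash n$ is visible at $(k,j)$.
Lentfer showed that $(k,0)$ is complete exactly when $k\geq n-1$, and that $(0,j)$ is complete exactly when $j\geq\binom n2$ \cite[Corollary 3.2 and Remark 4.7]{Lentfer}.

Two general restrictions on $\lambda\in\Supp(n)$ are known:
\begin{equation}\label{eq:known}
|\lambda|\leq\binom n2\qquad\text{and}\qquad \lambda_1'+\lambda_2'\leq n-1.
\end{equation}
For the first, see \cite{Bergeron2020,ReimersSezer}; for the second, see \cite{KimRhoades,Ercan}.
For fixed $\mu$, Ercan \cite{Ercan} proved that the greatest length of a $\lambda$ with $c_{\lambda\mu}\neq0$ is $n-\mu_1$.
Corteel and Lentfer \cite[Section 3]{CorteelLentfer} found all hooks in the support. Their criterion amounts to $w(\lambda)\leq\binom n2$, where
\[
w(\lambda)=\sum_i i\lambda_i=\sum_c\binom{\lambda_c'+1}{2}
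\]
is the \textit{weighted size}.
The inequalities~\eqref{eq:known} allow a square of side $\lfloor (n-1)/2\rfloor$, so they cannot show that any pair with $k+j=o(n)$ is complete.

Our first main result reduces the index set in equation~\eqref{eq:DSS}. Logarithms are natural unless a base is shown.

\begin{theorem}\label{thm:vanishing}
There is an absolute constant $C$ such that, for all $n\geq1$ and all $(k,j)$, the outer sum in equation~\eqref{eq:DSS} may be restricted to the partitions satisfying
\begin{equation}\label{eq:vanishing}
|\lambda|\leq Cn\left(\sqrt{\lambda_1}+\log n\right).
\end{equation}
That is, every $\lambda\in\Supp(n)$ satisfies~\eqref{eq:vanishing}. One may take $C=2^{40}$.
\end{theorem}

Our second main result produces nonzero coefficients.
The sets $\Supp(n)$ increase with $n$ (Lemma~\ref{lem:closure}). Let $\nu(\lambda)$ be the least $n\geq1$ with $\lambda\in\Supp(n)$.

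\begin{theorem}\label{thm:nonvanishing}
Every nonempty partition $\lambda$ satisfies
\begin{gather}
\nu(\lambda)\leq\sqrt{2w(\lambda)}+6\,\ell(\lambda),\label{eq:wide}\\
0\leq\nu(\lambda)-(\lambda_1'+\lambda_2'+1)\leq(\lambda_1+1)2^{\lambda_1-1}.\label{eq:narrow}
\end{gather}
\end{theorem}

Thus, for a fixed number of fermionic sets and no bosonic ones, the second inequality in~\eqref{eq:known} is the only obstruction, up to a bounded shift in $n$.

The two theorems match on rectangles, and rectangles decide completeness.
We write $f\asymp g$ if $f/g$ lies between two positive absolute constants.

\begin{theorem}\label{thm:threshold}
Let $k,j\geq0$. Put $r=k+1$ and $J=j+1$, and let $N(k,j)=\nu((J^r))$.
\begin{enumerate}
\item[(i)] If $n<N(k,j)$, then $(k,j)$ is complete for $n$.
\item[(ii)] If $n\geq N(k,j)$, then some nonzero $c_{\lambda\mu}$ with $\mu\vdash n$ is not visible at $(k,j)$, but is visible at every $(k',j')$ with $k'>k$ or $j'>j$.
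\item[(iii)] Uniformly in $k$ and $j$,
\[
N(k,j)\asymp r+\frac{rJ}{\sqrt J+\log r}.
\]
Moreover, $N(k,j)\leq\sqrt{r(r+1)J}+6r$.
\end{enumerate}
\end{theorem}

Part (ii) settles the following conjecture, which Lentfer verified when $k+j=k'+j'\leq2$.

\begin{corollary}[{\cite[Conjecture 4.1]{Lentfer}}]\label{cor:conjecture}
Suppose that $(k,j)$ and $(k',j')$ are incomparable in the componentwise order.
Then some nonzero $c_{\lambda\mu}$ with $\mu\vdash n$ is visible at $(k',j')$ and not at $(k,j)$ for all large $n$, namely exactly for $n\geq N(k,j)$.
\end{corollary}

We can also interpolate between the thresholds $n-1$ and $\binom n2$. Mixing the two kinds of variables is much more economical than using either kind alone.

\begin{corollary}\label{cor:mixed}
Let $n\geq2$, and let $j_n(k)$ be the least $j$ such that $(k,j)$ is complete for $n$.
\begin{enumerate}
\item[(i)] If $k+1\leq n/3$, then $\displaystyle j_n(k)\asymp\frac{n}{k+1}\left(\frac{n}{k+1}+\log n\right)$.
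\item[(ii)] The minimum of $k+j$ over the pairs which are complete for $n$ is $\asymp n^{2/3}$.
\end{enumerate}
\end{corollary}

The next consequence shows that Theorem~\ref{thm:vanishing} has the right order whenever it improves on the trivial bound $|\lambda|\leq n\lambda_1$. In particular, the logarithm cannot be removed.

\begin{corollary}\label{cor:top}
For $n\geq2$ and $j\geq1$, the top total degree of $R_n^{(0,j)}$ is
\[
\max\{|\lambda|:\lambda\in\Supp(n),\ \lambda_1\leq j\}\asymp n\min\{j,\ \sqrt j+\log n,\ n\}.
\]
\end{corollary}

\begin{remark}
We do not determine $\Supp(n)$ exactly, and our value of $C$ is very crude.
We also leave open the leading constant of $j_n(k)$ for fixed $k\geq2$; see Remark~\ref{rmk:constant}.
\end{remark}

Section~\ref{sec:background} collects closure properties of the support and two norm estimates.
Theorems~\ref{thm:vanishing} and~\ref{thm:nonvanishing} are proved in Section~\ref{sec:proofs}.
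In Section~\ref{sec:thresholds} we deduce Theorem~\ref{thm:threshold} and Corollaries~\ref{cor:conjecture} and~\ref{cor:mixed}.
Section~\ref{sec:degrees} proves Corollary~\ref{cor:top} and measures how far the hook criterion fails for general shapes.

\section{Background}\label{sec:background}

For a finite-dimensional complex vector space $E$, put $A=\Sym E$ and identify $\Sym(E\otimes\C^n)$ with $A^{\otimes n}$, where $\mathfrak{S}_n$ permutes the factors.
Let $I_n$ be the ideal generated by the invariants without constant term, and put $R_n(E)=A^{\otimes n}/I_n$. Thus $R_n(\C^k)=R_n^{(k,0)}$.
We write $\Schur_\lambda$ for a Schur functor.
Equation~\eqref{eq:DSS} gives two tests for membership in the support:
\begin{itemize}
\item if $\dim E\geq\ell(\lambda)$, then $\lambda\in\Supp(n)$ if and only if $\Schur_\lambda E$ occurs in $R_n(E)$;
\item if $j\geq\lambda_1$, then $\lambda\in\Supp(n)$ if and only if $\Schur_{\lambda'}\C^j$ occurs in $R_n^{(0,j)}$.
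\end{itemize}
The ring $R_n^{(1,0)}$ has top degree $\binom n2$, and $R_n^{(0,1)}$ is an exterior algebra on $n-1$ generators. In particular, $\nu((1^m))=m+1$.

Let $\lambda+\rho$ denote the rowwise sum of two partitions, and let $\lambda\cup\rho$ be the partition whose parts are those of $\lambda$ together with those of $\rho$.

\begin{lemma}\label{lem:closure}
Let $\lambda\in\Supp(n)$.
\begin{enumerate}
\item[(i)] If $\kappa\subseteq\lambda$, then $\kappa\in\Supp(n)$.
\item[(ii)] If $\rho\in\Supp(m)$, then $\lambda+\rho$ and $\lambda\cup\rho$ lie in $\Supp(n+m)$. In particular, $\lambda\in\Supp(n+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\dim E$ large. We have $A^{\otimes n}=\bigoplus_\kappa\Schur_\kappa E\otimes\Schur_\kappa\C^n$.
By a theorem of De Concini, Eisenbud, and Procesi \cite[Theorem 4.1]{DEP}, the ideal generated by the summand indexed by $\kappa$ is the sum of the summands indexed by all $\lambda\supseteq\kappa$.
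If $\kappa\notin\Supp(n)$, then its summand lies in $I_n$, and hence so do all of these. This proves (i).

An $\mathfrak{S}_{n+m}$-invariant is also an $\mathfrak{S}_n\times\mathfrak{S}_m$-invariant, so $R_{n+m}(E)$ surjects onto $R_n(E)\otimes R_m(E)$.
By the Littlewood--Richardson rule, $\Schur_\lambda E\otimes\Schur_\rho E$ contains both $\Schur_{\lambda+\rho}E$ and $\Schur_{\lambda\cup\rho}E$. This proves (ii).
\end{proof}

Kim and Rhoades \cite{KimRhoades} showed that $R_n^{(0,2)}$ has top total degree $n-1$. Applying Lemma~\ref{lem:closure}(i) to the first two columns of $\lambda$ recovers the second inequality in~\eqref{eq:known}.

Now give $E$ a Hermitian inner product. For $f\in\Sym^dE$, define the \textit{projective norm}
\[
\|f\|=\inf\Big\{\sum_t|a_t| : f=\sum_ta_tv_t^d,\ a_t\in\C,\ v_t\in E,\ |v_t|=1\Big\}.
\]
It is finite because $d$th powers span $\Sym^dE$. For $f\in A$ with homogeneous components $f_{(d)}$, put $\|f\|=\sum_d\|f_{(d)}\|$.

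\begin{lemma}\label{lem:norm}
\begin{enumerate}
\item[(i)] If $f\in\Sym^dE$ and $g\in\Sym^mE$, then $\|fg\|\leq2^{d+m}\|f\|\,\|g\|$.
\item[(ii)] If $u_1,\ldots,u_d\in E$, then $\|u_1\cdots u_d\|\leq\frac1{d!}\big(\sum_{s,t}|\langle u_s,u_t\rangle|\big)^{d/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For unit vectors $u,v$, the element $\binom{d+m}{d}u^dv^m$ is the average of $z^{-d}(zu+v)^{d+m}$ over the $(d+m+1)$st roots of unity $z$. This gives (i).
For (ii), note that $d!\,u_1\cdots u_d$ is the average of $\sigma_1\cdots\sigma_d(\sum_t\sigma_tu_t)^d$ over $\sigma\in\{\pm1\}^d$, and that $|\sum_t\sigma_tu_t|^2\leq\sum_{s,t}|\langle u_s,u_t\rangle|$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

The proof of Theorem~\ref{thm:vanishing} uses just one family of relations: if $f\in A$ has constant term $1$, then $f^{\otimes n}=1$ in $R_n(E)$.
We maximize a highest weight functional over the tensors $v_1^{d_1}\otimes\cdots\otimes v_n^{d_n}$ with $|v_i|=1$.
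At a maximum, each $v_i$ with $d_i$ large is nearly orthogonal to all but a few of the other such vectors.
This lets us build an $f$ of small norm which is divisible by all the corresponding $1-2v_i$, and Cauchy's estimate then bounds $\sum_id_i$.

We begin with the combinatorial construction behind $f$.
Let $H$ be a set with at most $n$ elements, carrying a symmetric and reflexive relation $\sim$. Put $B_i=\{h\in H:h\sim i\}$, and let $b$ be a positive integer with $|B_i|\leq b$ for all $i$. Set
\[
K=b+\log n.
\]
For $\alpha\in\N^H$, write $|\alpha|=\sum_i\alpha_i$, $\alpha!=\prod_i\alpha_i!$, and
\[
\alpha(B_i)=\sum_{h\in B_i}\alpha_h,\qquad \gamma(\alpha)=\sum_{i\in H}\alpha_i\,\alpha(B_i).
\]
Call $\alpha$ \textit{dense} if $\alpha\neq0$ and $\alpha(B_i)\geq K$ whenever $\alpha_i>0$.
We count dense vectors by revealing them in a random order, a device familiar from Radhakrishnan's proof of Br\'egman's theorem \cite{Radhakrishnan}.

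\begin{lemma}\label{lem:count}
There are at most $(4e)^d$ dense vectors $\alpha$ with $|\alpha|=d$.
\end{lemma}

\begin{proof}
Consider a word $i_1\cdots i_d$ with letters in $H$. Let $\beta\in\N^H$ be the content of its first $t-1$ letters, and put $i=i_t$. Give position $t$ the weight
\[
\omega_t=\beta_i+\frac{\beta(B_i)}{b}+\frac1n,
\]
and give the word the weight $\omega_1\cdots\omega_d$.
For fixed $i_1,\ldots,i_{t-1}$, the sum of $\omega_t$ over all choices of $i_t$ is at most $(t-1)+(t-1)+1\leq2t$. So the total weight of all words is at most $2^dd!$.

Fix a dense $\alpha$ with $|\alpha|=d$. By considering the cases $\beta_i=0$ and $\beta_i\geq1$, we see that
\[
\omega_t\geq\max\{1,\beta_i\}\cdot\eta_t,\qquad\text{where }\eta_t=\min\Big\{1,\frac{\beta(B_i)}b+\frac1n\Big\}.
\]
For a word of content $\alpha$, the product of the factors $\max\{1,\beta_i\}$ is $\prod_{\alpha_i>0}(\alpha_i-1)!\geq2^{-d}\alpha!$.

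Choose such a word uniformly, by randomly ordering $d$ distinguishable tokens, $\alpha_i$ of which carry the letter $i$.
Fix a token with letter $i$, and put $m=\alpha(B_i)\geq K$.
The number of earlier tokens with letters in $B_i$ is uniform on $\{0,\ldots,m-1\}$. Hence the expected value of $\log\eta_t$ at the position of this token is at least
\[
\frac1m\Big(\log\frac1n+\sum_{y=1}^b\log\frac yb\Big)\geq-\frac{\log n+b}{m}\geq-1.
\]
By Jensen's inequality, the expected value of $\eta_1\cdots\eta_d$ is at least $e^{-d}$.
There are $d!/\alpha!$ words of content $\alpha$, so their total weight is at least $(2e)^{-d}d!$. Summing over dense $\alpha$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:polynomial}
There are polynomials $P$ and $P_i$, for $i\in H$, in $\Z[y_h:h\in H]$ such that $P(0)=1$ and $P=(1-y_i)P_i$, and such that each $Q\in\{P\}\cup\{P_i:i\in H\}$ has the following properties:
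\begin{enumerate}
\item[(i)] the absolute values of the coefficients of $Q$ in degree $d$ sum to at most $23^d$;
\item[(ii)] every monomial $y^\alpha$ occurring in $Q$ satisfies $\gamma(\alpha)\leq4K|\alpha|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the ideal generated by the monomials with dense exponent vectors, and let $T$ be the sum of all monomials outside $\mathfrak a$.
Since $\mathfrak a$ contains each $y_i^{\lceil K\rceil}$ and does not contain $1$, this is a polynomial with constant term $1$. Define
\[
P=T\prod_{h\in H}(1-y_h),\qquad P_i=T\prod_{h\in H\setminus\{i\}}(1-y_h).
\]

Choose finitely many monomials with dense exponents which generate $\mathfrak a$.
By inclusion-exclusion, $P$ is the signed sum of the least common multiples of all subsets of these generators.
A componentwise maximum of dense vectors is dense, so every nonconstant monomial of $P$ has a dense exponent.
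Since the coefficients of $T$ are $0$ or $1$, the coefficient of $y^\alpha$ in $P$ has absolute value at most $2^{|\alpha|}$.
By Lemma~\ref{lem:count}, the sum in (i) is at most $(8e)^d\leq22^d$ for $P$.
For $P_i=P\sum_{m\geq0}y_i^m$, it is at most $\sum_{d'\leq d}22^{d'}\leq23^d$.

For (ii), we first claim that $\gamma(\beta)\leq2K|\beta|$ whenever $y^\beta\notin\mathfrak a$.
If $\beta\neq0$, then $\beta$ is not dense, so some $i$ has $\beta_i>0$ and $\beta(B_i)<K$.
Replacing $\beta_i$ by $0$ keeps the monomial outside $\mathfrak a$ and lowers $\gamma$ by at most $2\beta_i\,\beta(B_i)\leq2K\beta_i$. The claim follows by induction.
Every exponent in $Q$ has the form $\alpha=\beta+\delta$, with $y^\beta\notin\mathfrak a$ and $\delta\in\{0,1\}^H$. Since $\delta(B_i)\leq b\leq K$,
\[
\gamma(\alpha)=\gamma(\beta)+\sum_i(2\beta_i+\delta_i)\,\delta(B_i)\leq2K|\beta|+2b|\alpha|\leq4K|\alpha|.\qedhere
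\]
\end{proof}

The next lemma is a first variation argument in the manner of Kempf and Ness \cite{KempfNess}.

\begin{lemma}\label{lem:extremal}
Let $\lambda\in\Supp(n)$ be nonempty, and let $E=\C^{\ell(\lambda)}$ with its standard inner product.
There are a linear functional $\varphi$ on $A^{\otimes n}$, unit vectors $v_1,\ldots,v_n\in E$, and nonnegative integers $d_1,\ldots,d_n$ with sum $|\lambda|$, such that:
\begin{enumerate}
\item[(i)] $\varphi$ vanishes on $I_n$ and in all degrees other than $|\lambda|$;
\item[(ii)] $|\varphi(g_1\otimes\cdots\otimes g_n)|\leq\prod_i\|g_i\|$ for all $g_i\in A$, and $\varphi(v_1^{d_1}\otimes\cdots\otimes v_n^{d_n})=1$;
\item[(iii)] $\sum_id_i|\langle v_i,u\rangle|^2\leq\lambda_1$ for every unit vector $u\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compose $\GL(E)$-equivariant surjections $A^{\otimes n}\to R_n(E)\to\Schur_\lambda E$ with the projection onto the highest weight line along the other weight spaces.
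This gives a nonzero functional $\varphi$ satisfying (i). For every lower triangular $g\in\GL(E)$ and every $F\in A^{\otimes n}$, we have
\begin{equation}\label{eq:borel}
\varphi(gF)=\Big(\prod_ag_{aa}^{\lambda_a}\Big)\varphi(F).
\end{equation}
Choose unit vectors $v_i$ and exponents $d_i$ with sum $|\lambda|$ which maximize $|\varphi(v_1^{d_1}\otimes\cdots\otimes v_n^{d_n})|$.
The maximum exists by compactness, and it is positive because these tensors span the component of degree $|\lambda|$. After rescaling $\varphi$, we obtain (ii).

By equation~\eqref{eq:borel} and (ii), we have $\prod_a|g_{aa}|^{\lambda_a}\leq\prod_i|gv_i|^{d_i}$, with equality at $g=1$.
Put $g=\exp(tX)$, with $t$ real and $X$ lower triangular, and differentiate the logarithms at $t=0$. This gives
\[
\operatorname{Re}\tr(XG)=0,\qquad\text{where }G=\sum_id_iv_iv_i^*-\diag(\lambda).
\]
As $X$ is an arbitrary complex lower triangular matrix, $G$ vanishes on and above its diagonal. Since $G$ is Hermitian, $G=0$. This implies (iii).
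\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
We may assume that $\lambda$ is nonempty. Take $\varphi$, $v_i$, and $d_i$ from Lemma~\ref{lem:extremal}, and set
\[
\varepsilon=2^{-18},\qquad b=\lceil\sqrt{\lambda_1}/\varepsilon\rceil,\qquad H=\{i:d_i\geq b\},\qquad D=\sum_{i\in H}d_i.
\]
Then $|\lambda|-D\leq nb$.
For $h,i\in H$, declare $h\sim i$ if $|\langle v_h,v_i\rangle|\geq\varepsilon$.
Lemma~\ref{lem:extremal}(iii) with $u=v_i$ gives $b\varepsilon^2|B_i|\leq\lambda_1\leq b^2\varepsilon^2$, so $|B_i|\leq b$. Thus Lemma~\ref{lem:polynomial} applies, with $K=b+\log n$.

Let $y^\alpha$ be a monomial of degree $d\geq1$ in $P$ or in some $P_i$.
By Lemmas~\ref{lem:norm}(ii) and~\ref{lem:polynomial}(ii), and since $d!\geq(d/e)^d$,
\begin{equation}\label{eq:monomial}
\Big\|\prod_{h\in H}v_h^{\alpha_h}\Big\|\leq\frac{(4Kd+\varepsilon d^2)^{d/2}}{d!}
\leq(e\sqrt\varepsilon)^d\Big(1+\frac{4K}{\varepsilon d}\Big)^{d/2}
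\leq\Big(\frac e{512}\Big)^de^{2K/\varepsilon}.
\end{equation}
The final bound also holds for $d=0$.

Let $z=(z_h)_{h\in H}$ be complex numbers of modulus $1$. Let $f$ and $f_i$ be the elements of $A$ obtained from $P$ and $P_i$ by substituting $y_h=2z_hv_h$.
If $g$ is any one of these elements, then Lemma~\ref{lem:polynomial}(i), equation~\eqref{eq:monomial}, and the inequality $92e<256$ give
\[
\sum_d2^d\|g_{(d)}\|\leq e^{2K/\varepsilon}\sum_{d\geq0}\Big(\frac{2\cdot2\cdot23\,e}{512}\Big)^d\leq L,\qquad\text{where }L=2e^{2K/\varepsilon}.
\]
Together with Lemma~\ref{lem:norm}(i), this shows that
\begin{equation}\label{eq:factors}
\|f_i\|\leq L\quad\text{for }i\in H,\qquad \|fv_i^{d_i}\|\leq2^{d_i}L\quad\text{for }i\notin H.
\end{equation}

Extend $\varphi$ to formal power series by applying it to their components of degree $|\lambda|$. Define
\[
\Phi(z)=\varphi(g_1\otimes\cdots\otimes g_n),\qquad\text{where }
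g_i=\begin{cases}\sum_{m\geq0}(2z_iv_i)^m&\text{if }i\in H,\\ v_i^{d_i}&\text{if }i\notin H.\end{cases}
\]
Then $\Phi$ is a polynomial in $z$, and the coefficient of $\prod_{i\in H}z_i^{d_i}$ in it is $2^D$.
On the other hand, $f^{\otimes n}-1$ is an invariant without constant term, so we may replace every $g_i$ by $fg_i$ without changing $\Phi(z)$.
For $i\in H$ we have $fg_i=f_i$. Hence Lemma~\ref{lem:extremal}(ii) and equation~\eqref{eq:factors} give
\[
|\Phi(z)|\leq2^{|\lambda|-D}L^n\qquad\text{whenever all }|z_h|=1.
\]
By Cauchy's estimate, $2^D\leq2^{|\lambda|-D}L^n$. Therefore
\[
|\lambda|\leq2(|\lambda|-D)+n\log_2L\leq n\Big(2b+1+\frac{3K}{\varepsilon}\Big)\leq2^{20}nK.
\]
Since $K\leq2^{19}\sqrt{\lambda_1}+\log n$, the theorem follows.
\end{proof}

We turn to Theorem~\ref{thm:nonvanishing}, which needs two constructions.
The first is bosonic. It restricts to the curve $(t,t^2,t^3,\ldots)$ and ends with Dyson's integral \cite{Dyson}, of which we need only the positivity.

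\begin{lemma}\label{lem:blocks}
Let $r_1,\ldots,r_q$ be positive integers. Put $n_s=\sum_{u<s}(r_u+1)$, $n=n_{q+1}$, and $m_s=\lfloor n_s/r_s\rfloor$.
Let $\kappa$ be the partition formed by taking $2m_s+1$ columns of height $r_s$ for each $s$. Then $\kappa\in\Supp(n)$, and
\begin{equation}\label{eq:degree}
\binom n2=w(\kappa)+\sum_sh_s(r_s+1),\qquad\text{where }h_s=n_s-m_sr_s.
\end{equation}
\end{lemma}

\begin{proof}
Divide $\{1,\ldots,n\}$ into the blocks $Z_s=\{n_s+1,\ldots,n_{s+1}\}$. Write $x_i^{(a)}$, for $a\geq1$, for the bosonic variables, and put $x_i^{(0)}=1$.
The determinant $D_s=\det(x_i^{(a)})_{0\leq a\leq r_s,\ i\in Z_s}$ is a highest weight vector of weight $(1^{r_s})$.
So $F=\prod_sD_s^{2m_s+1}$ is a highest weight vector of weight $\kappa$, and it suffices to prove that $F\notin I_n$.

The substitution $x_i^{(a)}\mapsto t_i^a$ sends $I_n$ into the ideal $I$ of $\C[t_1,\ldots,t_n]$ generated by the symmetric polynomials without constant term.
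It sends $D_s$ to the Vandermonde determinant $\Delta_s$ of the block $Z_s$. Put
\[
\tau_s=\prod_{i\in Z_s}t_i,\qquad G_s=\Delta_s^{2m_s+1}\tau_s^{h_s},\qquad G=\prod_sG_s.
\]
Since $G$ is a multiple of the image of $F$, it suffices to prove that $G\notin I$. We have
\begin{equation}\label{eq:block-degree}
\deg G_s=\binom{r_s+1}2+(r_s+1)n_s=n_s+(n_s+1)+\cdots+(n_{s+1}-1).
\end{equation}
Summing over $s$ gives $\deg G=\binom n2$, which is equation~\eqref{eq:degree}.

Let $\Delta$ be the Vandermonde determinant in all $n$ variables.
There are no nonzero alternating polynomials of degree less than $\binom n2$, so each element of $I$ of degree $\binom n2$ antisymmetrizes to zero.
Such an element is therefore orthogonal to $\Delta$ with respect to Haar measure on the torus $|t_i|=1$.

The exponents of a monomial of $\Delta$ are $0,\ldots,n-1$ in some order.
If its degree in each block is given by~\eqref{eq:block-degree}, then by induction on $s$ the block $Z_s$ carries the exponents $n_s,\ldots,n_{s+1}-1$.
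These terms of $\Delta$ sum to $\pm\prod_s\tau_s^{n_s}\Delta_s$.
On the torus we have $\overline{\Delta_s}=\pm\tau_s^{-r_s}\Delta_s$, and so
\[
\int G\,\overline\Delta=\pm\prod_s\int\Delta_s^{2m_s+1}\tau_s^{-m_sr_s}\,\overline{\Delta_s}=\pm\prod_s\int|\Delta_s|^{2m_s+2}\neq0.
\]
Thus $G\notin I$.
\end{proof}

The second construction is fermionic, and it accounts for the logarithm in Theorem~\ref{thm:vanishing}.

\begin{lemma}\label{lem:even}
For all $r\geq0$ and $J\geq1$, we have $\nu((J^r))\leq2r+(J+1)2^{J-1}$.
\end{lemma}

\begin{proof}
The case $J=1$ is clear, so let $J\geq2$ and $M=2^{J-1}$. Choose a multiple $n$ of $M$ with
\[
2r+JM\leq n<2r+(J+1)M.
\]
Write $W=\bigwedge\C^J=W_0\oplus W_1$ for the decomposition into even and odd parts.
Each part has dimension $M$, and each element of $\{1,\ldots,J\}$ lies in $M/2$ subsets of even size and in $M/2$ subsets of odd size.

The ring $S$ in $J$ sets of anticommuting variables $\theta_i^{(c)}$ is the super tensor power $W^{\otimes n}$. Its $\mathfrak{S}_n$-invariants are generated by the power sums
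\[
p_U=\sum_{i=1}^n\prod_{c\in U}\theta_i^{(c)},\qquad\varnothing\neq U\subseteq\{1,\ldots,J\}
\]
(see \cite{OrellanaZabrocki}).
Indeed, the orbit sum of a monomial involving $m$ indices $i$ is a scalar multiple of a product of $m$ power sums, modulo orbit sums involving fewer indices.
Let $S'$ be the quotient of $S$ by the $p_U$ with $|U|$ even.

Consider the $\GL(J)$-equivariant surjection
\[
\psi\colon S\longrightarrow W_0^{\otimes n}\longrightarrow\big({\textstyle\bigwedge^M}W_0\big)^{\otimes n/M},
\]
where the first map projects each factor onto $W_0$, and the second antisymmetrizes in groups of $M$ factors.
If $|U|$ is even, then multiplication by $p_U$ is the sum, over the $n$ factors, of one nilpotent operator on $W$ which preserves $W_0$ and $W_1$.
On $\bigwedge^MW_0$, this sum acts by the trace of that operator on $W_0$, which is zero. So $\psi$ factors through $S'$.
It follows that $S'$ contains the one-dimensional module indexed by the rectangle with $J$ rows of length $n/2$.

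Choose a graded $\GL(J)$-stable complement $Y\subseteq S'$ to the ideal generated by the $p_U$ with $|U|$ odd. Then $Y\cong R_n^{(0,J)}$.
These $p_U$ anticommute and square to zero, and they are the images of a basis of $W_1$ under an equivariant map.
So multiplication defines an equivariant map $\bigwedge(W_1)\otimes Y\to S'$, which is surjective by induction on degree.

Every constituent of the polynomial representation $\bigwedge(W_1)$ has degree at most $\sum_{|U|\text{ odd}}|U|=JM/2$.
By the Littlewood--Richardson rule, $Y$ therefore contains some $\Schur_\kappa\C^J$, where $\kappa$ is obtained from the above rectangle by deleting at most $JM/2$ boxes.
Then $\kappa_J\geq(n-JM)/2\geq r$. Hence $\kappa'\in\Supp(n)$ contains $(J^r)$, and Lemma~\ref{lem:closure}(i) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonvanishing}]
Put $\ell=\ell(\lambda)$. We choose the data in Lemma~\ref{lem:blocks} by grouping the columns of $\lambda$ from left to right.
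At step $s$, let $r_s$ be the height of the first unused column, and place the next $2m_s+1$ columns in group $s$.
Stop when no columns remain, padding the last group with empty columns, and put $r_{q+1}=0$.
The columns in group $s$ have heights between $r_{s+1}$ and $r_s$. So $\lambda\subseteq\kappa$, and $\nu(\lambda)\leq n$ by Lemma~\ref{lem:closure}(i).

Since $(2m_s+1)r_s\leq2n_s+r_s\leq2n$, we have
\[
w(\kappa)-w(\lambda)\leq\sum_s(2m_s+1)\,r_s(r_s-r_{s+1})\leq2n\ell.
\]
Also $\sum_sh_s(r_s+1)\leq n(\ell-1)$. Equation~\eqref{eq:degree} now gives $n^2\leq2w(\lambda)+6n\ell$, which implies~\eqref{eq:wide}.

The left inequality in~\eqref{eq:narrow} restates the second inequality in~\eqref{eq:known}.
For the right inequality, put $J=\lambda_1$ and $r=\lambda_2'$. Then $\lambda\subseteq(J^r)\cup(1^{\lambda_1'-r})$. By Lemmas~\ref{lem:closure} and~\ref{lem:even},
\[
\nu(\lambda)\leq\big(2r+(J+1)2^{J-1}\big)+(\lambda_1'-r+1).\qedhere
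\]
\end{proof}

\section{Thresholds for the universal series}\label{sec:thresholds}

We first specialize the two constructions to rectangles. Let $r,J\geq1$. By~\eqref{eq:wide},
\begin{equation}\label{eq:rect-one}
\nu((J^r))\leq\sqrt{r(r+1)J}+6r\leq8r\sqrt J.
\end{equation}
Next put $J_r=\max\{1,\lfloor\log_4r\rfloor\}$, so that $J_r\geq\frac13\log r$.
The rectangle with $r$ rows and $J_r$ columns lies in $\Supp(3r)$. This is clear if $J_r=1$, and otherwise it follows from Lemma~\ref{lem:even}, because $(J_r+1)2^{J_r-1}\leq4^{J_r}\leq r$.
Adding copies of this rectangle by Lemma~\ref{lem:closure}, we obtain
\begin{equation}\label{eq:rect-two}
\nu((J^r))\leq3r\lceil J/J_r\rceil.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:threshold} and Corollary~\ref{cor:conjecture}]
A partition $\lambda$ has $\lambda_{k+1}>j$ if and only if it contains $(J^r)$. So (i) follows from Lemma~\ref{lem:closure}(i).
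If $n\geq N(k,j)$, then $\lambda=(J^r)$ lies in $\Supp(n)$. It has $\lambda_{k+1}>j$, while $\lambda_{k'+1}\leq j'$ whenever $k'>k$ or $j'>j$.
This proves (ii). Corollary~\ref{cor:conjecture} follows from (i) and (ii).

For (iii), put $n=N(k,j)$ and $X=rJ/(\sqrt J+\log r)$. The explicit bound is in~\eqref{eq:rect-one}.
If $\log r\leq\sqrt J$, then~\eqref{eq:rect-one} gives $n\leq16X$. Otherwise,~\eqref{eq:rect-two} gives $n\leq3r+9rJ/\log r\leq3r+18X$.

In the other direction, $n\geq r$ always. If $n\geq r\sqrt J$, then $n\geq X$.
Otherwise $\log n\leq\log r+\sqrt J$, and Theorem~\ref{thm:vanishing} gives $rJ\leq2Cn(\sqrt J+\log r)$, that is, $n\geq X/(2C)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mixed}]
Put $r=k+1$. By Theorem~\ref{thm:threshold}, $j_n(k)$ is the largest $J\geq0$ with $(J^r)\in\Supp(n)$.
For this $J$, Theorem~\ref{thm:vanishing} gives $J\leq(2Cn/r)^2$ or $J\leq2C(n/r)\log n$.
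If $r\leq n/3$, then $J\geq1$, and equations~\eqref{eq:rect-one} and~\eqref{eq:rect-two} give
\[
J\geq\max\Big\{1,\Big\lfloor\frac{n^2}{64r^2}\Big\rfloor\Big\}\geq\frac{n^2}{128r^2}
\qquad\text{and}\qquad
J\geq J_r\Big\lfloor\frac n{3r}\Big\rfloor\geq\frac{n\log r}{18r}.
\]
Since $\log n\leq\log r+n/r$, this proves (i).

For (ii), let $s\geq1$ be the side of the largest square in $\Supp(n)$.
The pair $(s,s)$ is complete. If $k+j<s$, then $((j+1)^{k+1})\subseteq(s^s)$, so $(k,j)$ is not complete. Hence the minimum lies between $s$ and $2s$.
Equation~\eqref{eq:rect-one} gives $s\geq\lfloor(n/8)^{2/3}\rfloor$. Theorem~\ref{thm:vanishing} gives $s^2\leq Cn(\sqrt s+\log n)$, and so $s=O(n^{2/3})$.
\end{proof}

\section{Top degrees and weighted sizes}\label{sec:degrees}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
The description of the top degree follows from equation~\eqref{eq:DSS}.
The upper bound follows from $|\lambda|\leq nj$ and Theorem~\ref{thm:vanishing}, since $\lambda_1\leq\min\{j,\binom n2\}$.

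The top degree is at least $1$, so for the lower bound we may assume that $n\geq8$.
By equations~\eqref{eq:rect-one} and~\eqref{eq:rect-two}, the rectangle $(J^r)$ lies in $\Supp(n)$ for each of the following choices:
\[
J=\min\{j,\lfloor n/8\rfloor^2\},\quad r=\lfloor n/(8\sqrt J)\rfloor;
\qquad\qquad
r=\lfloor n/3\rfloor,\quad J=\min\{j,J_r\}.
\]
These rectangles have sizes $\asymp n\min\{\sqrt j,n\}$ and $\asymp n\min\{j,\log n\}$.
Finally, $\min\{j,\sqrt j+\log n,n\}\leq\min\{\sqrt j,n\}+\min\{j,\log n\}$.
\end{proof}

The hook criterion of \cite{CorteelLentfer}, together with~\eqref{eq:wide}, might suggest that $w(\lambda)\leq\binom n2$ throughout the support. This fails by exactly a logarithmic factor.

\begin{proposition}\label{prop:weighted}
For $n\geq2$, we have $\max\{w(\lambda):\lambda\in\Supp(n)\}\asymp n^2\log n$.
\end{proposition}

\begin{proof}
For the lower bound we may assume that $n\geq3$, and take the rectangle with $r=\lfloor n/3\rfloor$ rows and $J_r$ columns.
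For the upper bound, apply Theorem~\ref{thm:vanishing} to the rectangle in $\lambda$ with $c$ columns of height $\lambda_c'$. This gives
\[
\lambda_c'\leq Cn\Big(\frac1{\sqrt c}+\frac{\log n}{c}\Big).
\]
Use $\lambda_c'\leq n$ for $c\leq\log n$, and the displayed bound for $\log n<c\leq\binom n2$. Then $w(\lambda)\leq\sum_c(\lambda_c')^2=O(n^2\log n)$.
\end{proof}

\begin{remark}\label{rmk:constant}
For fixed $k$, equation~\eqref{eq:rect-one} gives
\[
j_n(k)\geq\frac{n^2}{(k+1)(k+2)}-O(n).
\]
The leading term is correct for $k=0$, where $j_n(0)=\binom n2$. It is also correct for $k=1$.
Indeed, by Haiman's operator theorem \cite[Theorem 4.2]{Haiman2002}, the harmonic space isomorphic to $R_n^{(2,0)}$ is generated from the Vandermonde determinant in $\bm x$ by the commuting operators $\partial_{x_i}$ and $E_p=\sum_iy_i\partial_{x_i}^p$, for $p\geq1$.
A highest weight vector is not in the image of $E_1$, so its bidegree is attained using only the $\partial_{x_i}$ and the $E_p$ with $p\geq2$.
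Hence $\lambda_1+2\lambda_2\leq\binom n2$ for partitions in $\Supp(n)$ with at most two rows, and $j_n(1)=n^2/6+O(n)$.
We do not know whether the leading term is correct for $k\geq2$.
\end{remark}

\end{document}
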